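\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Temp}{\operatorname{Temp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Tr}{\operatorname{Tran}}
\newcommand{\wh}{\operatorname{wh}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\C}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{The formal degree conjecture for $G_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
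\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$ and $G$ a split semisimple group over $F$. The formal degree $d(\pi)$ of a square-integrable representation $\pi$ of $G$ is its mass for the Plancherel measure. The local Langlands correspondence should divide these representations into packets $\Pi_\phi$, indexed by the parameters $\phi:W_F\times SL_2(\C)\to\widehat G$ whose centralizer $S_\phi$ is finite. It should also give a bijection $\pi\mapsto\rho_\pi$ from $\Pi_\phi$ to $\Irr(S_\phi)$ for which the sum of characters $\sum_\pi\dim(\rho_\pi)\Theta_\pi$ is stable. We can then state the

\begin{conjecture}[Hiraga--Ichino--Ikeda \cite{HII}]\label{conj}
With the measure of Section \ref{measures}, every $\pi\in\Pi_\phi$ satisfies
\begin{equation}\label{hii}
d(\pi)=\frac{\dim\rho_\pi}{|S_\phi|}\,|\gamma(0,\Ad\circ\phi,\psi)|.
\end{equation}
\end{conjecture}

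The conjecture is known for general linear groups and for Steinberg representations \cite{HII}. It was proved for odd orthogonal groups by Ichino--Lapid--Mao \cite{ILM}, for unitary, symplectic and even orthogonal groups by Beuzart-Plessis \cite{BP21,BP25}, and for unipotent representations by Feng--Opdam--Solleveld \cite{FOS}.

From now on $G=G_2(F)$. Gan and Savin \cite{GS2} constructed the packets $\Pi_\phi$ for every $p$ by exceptional theta correspondences. Their construction gives neither stability nor formal degrees. For $p\ne2,3$ the supercuspidal representations are known explicitly, and Aubert--Xu \cite{AX} used this to give an explicit correspondence and to compute formal degrees. For arbitrary $p$, Takanashi \cite{Ta} recently proved \eqref{hii} assuming the conjectural twisted character identities between $G_2$ and $PGSO_8$. We prove the conjecture without that assumption.

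\begin{theorem}\label{main}
Let $p$ be any prime, $\phi$ a discrete parameter of $G_2(F)$ and $\Pi_\phi$ its Gan--Savin packet. There is a bijection $\pi\mapsto\rho_\pi$ from $\Pi_\phi$ onto $\Irr(S_\phi)$, sending the generic member to the trivial representation, such that:
\begin{enumerate}
\item the sum $\sum_{\pi\in\Pi_\phi}\dim(\rho_\pi)\Theta_\pi$ is stable, and its multiples are the only stable combinations of these characters;
\item the formula \eqref{hii} holds for every $\pi\in\Pi_\phi$.
\end{enumerate}
\end{theorem}

The main step concerns generic representations. Put $H=PGSp_6(F)$ and let $\mu_H$ be its Plancherel measure. Every generic representation $\pi$ of $G$ has a theta lift $\theta(\pi)$ to $H$.

\begin{theorem}\label{generic}
Let $\pi$ be generic and square-integrable, and let $\cO$ be a small neighbourhood of $\theta(\pi)$ in the tempered spectrum of $H$. Then
\[
d(\pi)=\Big|\lim_{s\to0^+}\gamma(2s,1,\psi)\int_{\cO}\frac{d\mu_H(\sigma)}{\gamma(s,\sigma,\Spin,\psi)}\Big|
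=\frac{|\gamma(0,\Ad\circ\phi_\pi,\psi)|}{|S_{\phi_\pi}|}.
\]
\end{theorem}

The method is that of Duhamel's Plancherel formula for the Shalika model \cite{Du}, which in turn follows \cite{BP21}. One writes a period as the limit at $s=0$ of a zeta integral, expands the zeta integral spectrally, and applies its functional equation. The poles of the inverse $\gamma$-factor then concentrate the Plancherel measure on the image of a functorial transfer. In \cite{Du} the exterior square selects $Sp_{2n}(\C)$ inside $GL_{2n}(\C)$. Here the spin representation selects $G_2(\C)$ inside $\Spin_7(\C)$.

In \cite{Du} the limit is recognized as a Plancherel measure by means of the formal degree conjecture. We argue in the other direction. We identify the limit with a Plancherel mass of $G_2$ directly, through the minimal representation of $E_7$, and the conjecture follows. The use of theta correspondences to transport formal degrees and $L^2$-spaces is due to Gan--Ichino \cite{GI} and Gan--Gomez \cite{GG}. The link between $G_2$ and the Shalika model of $PGSp_6$ is in Savin--Weissman \cite{SW}.

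The other members of a packet are reached through the

\begin{theorem}\label{packets}
Let $\pi_0$ be the generic member of a discrete packet $\Pi_\phi$, and put $a_\pi=d(\pi)/d(\pi_0)$. The family $(a_\pi)_{\pi\in\Pi_\phi}$ is, up to order, the family of degrees of the irreducible representations of $S_\phi$. The stable combinations of the $\Theta_\pi$, $\pi\in\Pi_\phi$, are exactly the multiples of $\sum a_\pi\Theta_\pi$.
\end{theorem}

Theorems \ref{generic} and \ref{packets} together give Theorem \ref{main}. We prove a local functional equation in Section \ref{gamma}. Sections \ref{limit} and \ref{inversion} prepare the proof of Theorem \ref{generic}, which is given in Section \ref{plancherel}. Theorem \ref{packets} is proved in Section \ref{endoscopy}.

\subsection{Notation}
Let $q$ be the order of the residue field and $\psi$ an unramified additive character of $F$. We omit $\psi$ from $\gamma$-factors. For a linear form $\ell$ on a representation and a vector $v$, we put $\ell_v(g)=\ell(gv)$. The letter $\cS$ denotes smooth compactly supported sections. For a parameter $\phi$ of $G$, we write $\phi_7$ for its composite with the $7$-dimensional representation.

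Let $w$ be the antidiagonal unit matrix of size $3$. We define $GSp_6$ by the form $\left(\begin{smallmatrix}0&w\\-w&0\end{smallmatrix}\right)$. For $g\in GL_3(F)$ and $B$ symmetric about the antidiagonal, put
\[
m(g)=\begin{pmatrix}g&\\&w\,{}^tg^{-1}w\end{pmatrix},\qquad
n(B)=\begin{pmatrix}1&B\\&1\end{pmatrix},\qquad
\bar n(B)=\begin{pmatrix}1&\\B&1\end{pmatrix}.
\]
The upper unipotent subgroup $N$ of $H$ carries the generic character
\[
\psi_N(m(g)n(B))=\psi(g_{12}-g_{23}+B_{31}).
\]
We embed $GL_2$ by scalar blocks and write $t(a)$ for the image of $\mathrm{diag}(a,1)$.

Let $\epsilon=E_{12}+E_{23}$ and $x_0=\mathrm{diag}(\epsilon,\epsilon)$. The \emph{Shalika subgroup} $Q$ consists of the $h\in H$ such that $hx_0h^{-1}=x_0+ux_0^2$ for some $u\in F$, and we put $\psi_Q(h)=\psi(u)$. We have $Q=PGL_2(F)\ltimes U_Q$, where $U_Q$ is the unipotent radical of the stabilizer of an isotropic plane. Put $X=Q\backslash H$. Functions on $X$ are always left $(Q,\psi_Q)$-equivariant.

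The group $Q\cap N$ consists of the $m(g)n(B)\in N$ with $B\in F[\epsilon]$, and $\psi_Q=\psi_N$ on it. The elements
\[
\bar n(c)=\bar n(c_1\epsilon+c_2\epsilon^2),\qquad
n(y)=n\big(y_1(E_{11}+E_{33})+y_2(E_{21}+E_{32})+y_3E_{31}\big)
\]
represent $(U_Q\cap N)\backslash U_Q$ and $(Q\cap N)\backslash N$ respectively.

\subsection{Measures}\label{measures}
Split groups carry the Haar measure given by an invariant top form generating the integral ones, and by the self-dual measure on $F$. The sign $\doteq$ means equality up to a nonzero constant that does not depend on the representations or functions involved.

Let $f$ be a function on $H$ that is bi-invariant under a compact open subgroup $K$. Its integral against $\psi_N^{-1}$ over a compact open subgroup $N_0\subset N$ does not depend on $N_0$, once $N_0$ is large in terms of $K$ \cite[Proposition 2.11]{LM}. We denote this value by $\int_N^{\st}$. The Whittaker form $\lambda^\sigma$ of a generic tempered $\sigma$ is normalized by
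\[
\int_N^{\st}\langle nv,v\rangle\psi_N(n)^{-1}dn=|\lambda^\sigma(v)|^2.
\]
We use the same conventions on $G$, with a Whittaker datum $(N_G,\psi_G)$. If $\pi$ is generic and square-integrable, then \cite[\S6.3]{SV}
\begin{equation}\label{schur}
\int_{N_G\backslash G}|\lambda^\pi_v(g)|^2dg=\|v\|^2/d(\pi).
\end{equation}

We view $\mu_H$ as a measure on the space $\Temp(H)$ of representations fully induced from discrete series of Levi subgroups. An irreducible tempered representation is identified with the point that contains it. For $f$ in the Harish-Chandra Schwartz space $\mathcal C(H)$, put $f^\vee(h)=f(h^{-1})$ and
\[
W_f(h)=\int_Nf(nh)\psi_N(n)^{-1}dn,\quad
W_{f,\sigma}(h)=\int_N^{\st}\operatorname{tr}\big(\sigma(nh)\sigma(f^\vee)\big)\psi_N(n)^{-1}dn.
\]
Then $W_f$ is a Schwartz Whittaker function, and
\begin{equation}\label{wp}
W_f=\int_{\Temp(H)}W_{f,\sigma}\,d\mu_H(\sigma).
\end{equation}
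The integrand is continuous with values in the space of tempered Whittaker functions; see \cite{Wa} and \cite[\S2.14]{BP21}. If $\sigma$ is irreducible and generic, then $W_{f,\sigma}=\lambda^\sigma_{v_f}$, where $v_f$ is defined by
\begin{equation}\label{vf}
\langle v_f,v\rangle=\int_Hf(h)\overline{\lambda^\sigma_v(h)}\,dh\qquad(v\in\sigma).
\end{equation}

\subsection{Results used}\label{used}
Let $\cV$ be the minimal representation of the split adjoint group $E_7$, which contains $G\times H$. Write the maximal $\pi$-isotypic quotient of $\cV$ as $\pi\otimes\Theta(\pi)$. We use the following results of Gan and Savin \cite{GS1,GS2}.

\smallskip\noindent(GS1) $\Theta(\pi)$ has finite length. If it is nonzero, it has a unique irreducible quotient $\theta(\pi)$, whose restriction to $Sp_6$ has parameter $(\phi_\pi)_7$. If it is zero, $\pi$ is supercuspidal and is the theta lift of a representation of $PD^\times$, with $D$ a cubic division algebra. In that case $\phi_\pi$ is the parameter $\phi_\tau$ of the Jacquet--Langlands transfer $\tau$ of this representation, via $SL_3(\C)\subset G_2(\C)$. On unramified representations, the theta correspondences with $PGL_3$ and $H$ are given by $SL_3(\C)\subset G_2(\C)\subset\Spin_7(\C)$.

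\smallskip\noindent(GS2) $\pi$ is tempered, or square-integrable, exactly when $\phi_\pi$ is tempered, or discrete. The infinitesimal character of $\phi_\pi$ is that of the parameter of the cuspidal support of $\pi$. A parameter $\phi$ is determined by $\phi_7$.

\smallskip\noindent(GS3) A discrete packet has at most $|\Irr(S_\phi)|$ members. Exactly one of them is generic, and its lift to $H$ is generic and tempered. If $\phi=\phi_\tau$ for a discrete series $\tau$ of $PGL_3(F)$, this member is a theta lift of $\tau$. Its lift to $H$ is then a constituent of the representation $I(\tau)$ induced from the Siegel Levi subgroup, which is isomorphic to $GL_3(F)$.

\smallskip
Recall that $G_2(\C)$ is the stabilizer of a non-isotropic spinor, and that under $G_2(\C)$ we have $\Spin=1\oplus\C^7$ and $\mathfrak{so}_7=\mathfrak g_2\oplus\C^7$. Discrete parameters are therefore of two kinds.
\begin{itemize}
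\item[(A)] $\phi_7$ does not contain the trivial representation. The centralizer of $\phi$ in $\Spin_7(\C)$ preserves the unique line of invariant spinors, so it equals $\mu_2\times S_\phi$. Hence $\phi_7$ is discrete for $Sp_6$, and $S_\phi$ is abelian.
\item[(B)] $\phi=\phi_\tau$ and $\phi_7=1\oplus\phi_\tau\oplus\phi_\tau^\vee$. Then $S_\phi=\mathfrak S_3$ if $\tau\simeq\tau^\vee$, and $S_\phi=\mu_3$ otherwise.
\end{itemize}

We also use Arthur's classification \cite{Ar13} and the stable twisted trace formula \cite{MW} as published. The usual proviso on the weighted fundamental lemma underlying these works applies here, as it does to \cite{GS2} and \cite{BP25}.

\begin{remark}
Gan and Savin also label their packets, by a recipe that does not involve characters. Theorem \ref{main} holds for their labelling when $S_\phi$ is abelian, and the unipotent packet with $S_\phi=\mathfrak S_3$ is already known. There remain the packets of self-dual supercuspidal $\tau$, which exist only for $p=2$. For these we label by the stable character, as Conjecture \ref{conj} requires. We do not prove that the member of degree $2$ is the one lifted from $PD^\times$.
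\end{remark}

\section{$\gamma$-factors of the spin representation}\label{gamma}

For a generic representation $\sigma$ of $H$, let $\gamma(s,\sigma,\Spin)$ be Shahidi's factor \cite{Sh}, attached to $GSp_6\subset F_4$. It depends only on the cuspidal support of $\sigma$, and does so rationally. We relate it to a zeta integral and compute it on theta lifts. Both arguments separate places by their residue characteristics, as in Henniart \cite{He} and \cite{Du}.

\subsection{Preliminaries}

\subsubsection{Local theory}
For a Whittaker function $W$ on $H$ and $\Phi\in\cS(F^2)$, the integral of Bump and Ginzburg \cite{BG} is
\[
Z(s,W,\Phi)=\int_{N_2\backslash GL_2(F)}\int_{F^2}W(\bar n(c)g)\,dc\ \Phi((0,1)g)\,|\det g|^s\,dg,
\]
where $N_2$ is the upper unipotent subgroup. Let $\widehat\Phi$ be the symplectic Fourier transform of $\Phi$. It is an involution.

\begin{lemma}\label{support}
If $W$ is right $K$-invariant, the function $c\mapsto W(t(a)\bar n(c))$ is supported in a compact set that depends only on $K$.
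\end{lemma}

\begin{proof}
Whenever $CBC=0$, we have
\begin{equation}\label{comm}
\bar n(C)n(B)=n(B-BCB)\,m(1-BC)\,\bar n(C).
\end{equation}
Take $C=c_1\epsilon+c_2\epsilon^2$ and $B=y(E_{11}+E_{33})$. Then $BC=y(c_1E_{12}+c_2E_{13})$, so right translation by $n(B)$ multiplies $W(t(a)\bar n(c))$ by $\psi(-yc_1)$. Taking $y$ small bounds $c_1$. Only finitely many translates $\bar n(c_1\epsilon)W$ remain. For each of them take $C=c_2\epsilon^2$ and $B=y(E_{21}+E_{32})$. Then $BC=yc_2E_{23}$ and the factor is $\psi(yc_2)$, which bounds $c_2$.
\end{proof}

Put $\Phi_k(z)=\Phi((0,z)k)$ and let $\zeta(s,\Phi_k)$ be Tate's integral. The Iwasawa decomposition gives
\begin{equation}\label{iwasawa}
Z(s,W,\Phi)\doteq\int_{GL_2(\cO_F)}\zeta(2s,\Phi_k)\int_{F^\times}\int_{F^2}W(t(a)\bar n(c)k)\,|a|^{s-3}\,dc\,d^\times a\,dk.
\end{equation}
By Lemma \ref{support}, the integrals in $c$ and $k$ are finite sums. The function $W(t(a))$ vanishes for large $|a|$, and the Siegel modulus character at $t(a)$ is $|a|^6$. This has three consequences.
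\begin{enumerate}
\item For $\operatorname{Re}s>0$, the integral converges on tempered Whittaker functions and is continuous in $(s,W)$.
\item Let $W$ run through the Jacquet integrals of a flat section of a family of induced representations. Then $Z$ is rational in $q^s$ and in the inducing character. Indeed, for small $|a|$ the values $W(t(a))$ satisfy a linear recurrence given by the Siegel Jacquet module.
\item For Schwartz $W$, the integral
\[
\cP W(h)=\int_{(Q\cap N)\backslash Q}W(xh)\psi_Q(x)^{-1}dx
\]
converges absolutely. Since $\gamma(2s,1)\zeta(2s,\Phi_k)$ tends to a constant times $\Phi(0)$, we have
\begin{equation}\label{period}
\lim_{s\to0^+}\gamma(2s,1)Z(s,W,\Phi)\doteq\Phi(0)\,\cP W(1).
\end{equation}
\end{enumerate}

\subsubsection{Global theory}
Take a globally generic cusp form on $PGSp_6$. Integrate its $(U_Q,\psi_Q)$-coefficient over $[PGL_2]$ against the Eisenstein series $E(g,\Phi,s)$. For factorizable data and large $\operatorname{Re}s$, the result is $\prod_wZ(s,W_w,\Phi_w)$. The unramified factors are $L(s,\sigma_w,\Spin)$, and every local integral is nonzero for suitable data \cite{BG,Vo}. The product is meromorphic and invariant under $(s,\Phi)\mapsto(1-s,\widehat\Phi)$, because the Eisenstein series is.

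\subsubsection{Globalization}
Choose a totally real field $k$ with a single place $v$ above $p$ and with $k_v=F$. Rescaling $\psi$ by a unit, we assume it is the $v$-component of a character of $\mathbb A/k$. Fix a finite place $u\ne v$. For either of the groups $G_2$ and $PGSp_6$, fix a generic supercuspidal representation at $u$ and integrable generic discrete series at the real places. The following lemma is standard.

\begin{lemma}\label{glob}
Consider the globally generic cuspidal representations with these components. The cuspidal supports of their $v$-components are Zariski dense in every Bernstein component that contains a generic representation. One of these $v$-components is unramified.
\end{lemma}

\begin{proof}
Let $W=\otimes W_w$, where $W_u$ and $W_\infty$ belong to the fixed representations and the other $W_w$ are Whittaker functions with compact support modulo the unipotent subgroup. The Poincar\'e series $P_W$ converges absolutely and is a cusp form. Its components are globally generic, by unfolding. As we shrink the support at one more finite place, $P_W(1)$ tends to $W(1)$ by dominated convergence. So any $W_v\ne0$ can be completed to a $W$ with $P_W\ne0$.

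A spherical $W_v$ gives the last claim. Now let $z$ be an element of the Bernstein centre that is nonzero on the given component and zero on the others. There is a $W_v$ with $zW_v\ne0$. Hence $z$ is nonzero on some automorphic $v$-component.
\end{proof}

\subsection{$\gamma$-factors}
We use the following observation. If a rational function of $p^s$ is a finite product of rational functions of $\ell^s$, for primes $\ell\ne p$, then it is constant. This holds because the functions $\ell^s$ are algebraically independent.

\begin{proposition}\label{fe}
For every generic irreducible $\sigma$ and every Whittaker function $W$ of $\sigma$,
\[
Z(1-s,W,\widehat\Phi)=\pm\gamma(s,\sigma,\Spin)\,Z(s,W,\Phi).
\]
The sign depends only on the Bernstein component of $\sigma$.
\end{proposition}

\begin{proof}
Suppose first that $\sigma=\dot\sigma_v$, with $\dot\sigma$ as in Lemma \ref{glob}. For local data with nonzero integral, put
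\[
R_w(s)=\frac{Z(1-s,W_w,\widehat\Phi_w)}{\gamma(s,\dot\sigma_w,\Spin)\,Z(s,W_w,\Phi_w)}.
\]
We treat the real places as one place. Their integral is meromorphic, because the global integral, the partial $L$-function and the other local integrals are. Almost all $R_w$ equal $1$. Comparing the global functional equation with Shahidi's gives $\prod_wR_w=1$.

Do the same for a representation $\dot\sigma'$ unramified at $v$, with the same archimedean data. Then $R_v=\prod_{w\nmid p\infty}R'_w/R_w$. So $R_v$ is a constant, and it does not depend on $(W_v,\Phi_v)$. We have $\gamma(s,\sigma,\Spin)\gamma(1-s,\sigma,\Spin)=1$, so applying the equation twice gives $R_v^2=1$.

By Lemma \ref{glob}, one of the two signs occurs on a Zariski dense subset of each generic component. The identity extends to the whole family by rationality. Every generic irreducible representation embeds in a member of such a family, and its Whittaker functions are then Jacquet integrals.
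\end{proof}

\begin{proposition}\label{spin}
If $\sigma=\theta(\pi)$ is generic and unitary, then
\[
\gamma(s,\sigma,\Spin)=r\,\gamma(s,1)\,\gamma(s,(\phi_\pi)_7)
\]
for a constant $r$ of modulus $1$.
\end{proposition}

\begin{proof}
For generic $\sigma$, let $r(s,\sigma)$ be the quotient of $\gamma(s,\sigma,\Spin)$ by $\gamma(s,1)$ and by the standard $\gamma$-factor of the parameter of $\sigma|_{Sp_6}$. It is rational in $q^s$ and in the cuspidal support of $\sigma$. For unitary $\sigma$ it has modulus $1$ on $\operatorname{Re}s=1/2$. We must show that it is constant in $s$ on theta lifts.

We have $\cV_{N,\psi_N}\simeq\cS(N_G\backslash G,\psi_G)$; this is recalled in Section \ref{models}. All $G$-endomorphisms of this module come from the Bernstein centre of $G$ \cite{BH}. This applies in particular to the action of the Bernstein centre of $H$. Hence the cuspidal support of a generic $\theta(\pi)$ is an algebraic function of that of $\pi$. It therefore suffices to treat the $v$-components of the representations $\dot\pi$ of Lemma \ref{glob}. We choose the component at $u$ to have a supercuspidal lift; an example is given in Section \ref{aux}.

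The global theta lift of $\dot\pi$ is then cuspidal and has a globally generic constituent $\dot\sigma$ \cite{GRS1}. By (GS1), $\Spin=1\oplus\mathrm{std}$ at almost all places. The functional equations of \cite{Sh} and \cite{Ar13} give
\[
\prod_{w\nmid\infty}r(s,\dot\sigma_w)=r(s,\dot\sigma_\infty)^{-1}.
\]
The right side is a quotient of $\gamma$-factors of self-dual parameters of equal dimension. By Stirling's formula, its modulus tends to $1$ on each vertical line. The left side is a finite product, and there are $y_j\to\infty$ with $\ell^{iy_j}\to1$ for all the primes $\ell$ that occur in it. So the left side has modulus $1$ everywhere and is constant. By the observation above, $r(s,\dot\sigma_v)$ is constant.
\end{proof}

\section{Spectral limit}\label{limit}

In this section $\pi$ is a generic discrete series of $G$, $\phi$ is its parameter and $\sigma=\theta(\pi)$.

\begin{proposition}\label{speclimit}
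There are a neighbourhood $\cO$ of $\sigma$ in $\Temp(H)$ and a number $\nu(\sigma)$ such that, for every continuous compactly supported function $b$ on $[0,\frac12]\times\cO$,
\[
\lim_{s\to0^+}\gamma(2s,1)\int_{\cO}\frac{b(s,\sigma')}{\gamma(s,\sigma',\Spin)}\,d\mu_H(\sigma')=\nu(\sigma)\,b(0,\sigma).
\]
Moreover $|\nu(\sigma)|=|\gamma(0,\Ad\circ\phi)|/|S_\phi|$.
\end{proposition}

\begin{proof}
\emph{Case (A).} Here $\sigma$ is square-integrable, and we take $\cO=\{\sigma\}$. By Proposition \ref{spin} the limit exists, and $|\nu(\sigma)|=2d(\sigma)/|\gamma(0,\phi_7)|$.

It remains to compute $d(\sigma)$. Since $\sigma$ is generic, its restriction to $Sp_6(F)$ is multiplicity free. Let $j$ be its length and $\sigma_0$ a constituent. Schur orthogonality for a vector of $\sigma_0$ gives $d(\sigma)\doteq j\,d(\sigma_0)$. Let $A$ be the centralizer of $\phi_7$ in $SO_7(\C)$. By \cite{BP25},
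\[
d(\sigma_0)=|\gamma(0,\Lambda^2\phi_7)|/|A|.
\]

For $a\in A$, let $\phi_7^a$ be the $(-1)$-eigenspace of $a$. Conjugation by a similitude of ratio $c$ twists the labels of the packet of $\phi_7$ by the character $a\mapsto(\det\phi_7^a)(c)$ \cite{Ka13}. So $j$ is the index in $A$ of $A_0=\{a:\det\phi_7^a=1\}$. The character $\det\phi_7^a$ is the commutator in $\Spin_7(\C)$ of $\phi$ with a lift of $a$. Hence $A_0$ is the image of $\mu_2\times S_\phi$, and $|A_0|=|S_\phi|$. We obtain
\[
d(\sigma)=\frac{|\gamma(0,\Lambda^2\phi_7)|}{2|S_\phi|},
\]
where the constant $1/2$ is read off from the Steinberg representation of $H$. Since $\Lambda^2\phi_7=\Ad\circ\phi\oplus\phi_7$, the result follows.

\emph{Case (B).} Let $\sigma_y=I(\tau|\det|^{iy})$, for small real $y$. The map $y\mapsto\sigma_y$ covers a neighbourhood of $\sigma$. Its degree $e$ is $2$ if $\tau\simeq\tau^\vee$ and $1$ otherwise, so $|S_\phi|=3e$.

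On the dual Levi subgroup $GL_3(\C)$, the spin representation is the sum of $\det$, the standard representation and their duals. By multiplicativity,
\[
\gamma(s,\sigma_y,\Spin)=\gamma(s+3iy,1)\gamma(s-3iy,1)\gamma(s+iy,\tau)\gamma(s-iy,\tau^\vee).
\]
The number $g_\tau=\gamma(0,\tau)\gamma(0,\tau^\vee)$ is finite and nonzero. Also $\gamma(s,1)\sim\kappa s\log q$ at $s=0$, where $\kappa=(1-q^{-1})^{-1}$.

The Plancherel measure on this family is known from the formal degrees of $GL_3$ \cite{HII} and Shahidi's formula for the $\mu$-function \cite{Sh}. In the normalization explained in \cite[\S\S1--2]{BP25}, it is
\[
\frac1e\,\Big|\lim_{s\to0}\frac{\gamma(s,\sigma_y,\Ad)}{1-q^{-s}}\Big|\,\frac{\log q}{2\pi}\,dy.
\]
At $y=0$ the adjoint parameter is $\Ad\circ\phi\oplus1\oplus\phi_\tau\oplus\phi_\tau^\vee$. The absolute value is therefore $\kappa|g_\tau\gamma(0,\Ad\circ\phi)|$.

Including the factor $\gamma(2s,1)$, the integrand is thus $b(s,\sigma_y)\,c(s,y)\,2s/(s^2+9y^2)$, where $c$ is continuous and $|c(0,0)|=|\gamma(0,\Ad\circ\phi)|/(2\pi e)$. The kernel $2s/(s^2+9y^2)$ tends to $2\pi/3$ times the Dirac mass at $0$. Hence $|\nu(\sigma)|=|\gamma(0,\Ad\circ\phi)|/(3e)$.
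\end{proof}

\begin{corollary}\label{corlimit}
If the spectral support of $f\in\mathcal C(H)$ is a compact subset of $\cO$, then
\[
\Phi(0)\,\cP W_f(1)\doteq\pm\nu(\sigma)\,Z(1,W_{f,\sigma},\widehat\Phi).
\]
\end{corollary}

\begin{proof}
By \eqref{wp} and Proposition \ref{fe}, for $0<s<1$ we have
\[
Z(s,W_f,\Phi)=\pm\int_\cO Z(1-s,W_{f,\sigma'},\widehat\Phi)\,\gamma(s,\sigma',\Spin)^{-1}d\mu_H(\sigma').
\]
Multiply by $\gamma(2s,1)$, and apply \eqref{period} and Proposition \ref{speclimit}. If $I(\tau)$ is reducible, only its generic constituent $\sigma$ contributes to $W_{f,I(\tau)}$.
\end{proof}

\section{A Fourier inversion formula}\label{inversion}

Let $V$ be a smooth representation of $H$ and $Q_0=t(F^\times)N_2U_Q$. For $\ell\in\Hom_{Q_0}(V,\psi_Q)$ put
\[
T\ell(v)=\int_F\int_F\int_F\ell(n(y)v)\,\psi(-y_3)\,dy_1\,dy_2\,dy_3,
\]
where the last integral is taken over a large fractional ideal. For generic tempered $\sigma$ put
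\[
\beta(v)=\int_{F^\times}\int_{F^2}\lambda^\sigma(t(a)\bar n(c)v)\,|a|^{-2}\,dc\,d^\times a.
\]
This converges by Lemma \ref{support}.

\begin{proposition}\label{fourier}
The form $T\ell$ is a well defined element of $\Hom_N(V,\psi_N)$. On $K$-fixed vectors it is an integral over a compact set that depends only on $K$. If $\sigma$ is irreducible, generic and tempered, then $\Hom_{Q_0}(\sigma,\psi_Q)=\C\beta$ and $T\beta=\lambda^\sigma$, for $d^\times a=da/|a|$.
\end{proposition}

\begin{proof}
We recall the exchange of roots. Let $(C,\chi)$ be a unipotent group with a character, normalized by two one-parameter groups $Y$ and $Y'$. Suppose that $[Y,Y']\subset C$ and $\chi([y,y'])=\psi(\pm yy')$. If $\ell$ is $(CY,\chi)$-equivariant, then $y'\mapsto\ell(y'v)$ has compact support, as in Lemma \ref{support}. Its integral $\ell'(v)$ is $(CY',\chi)$-equivariant, and its Fourier transform is $y\mapsto\ell'(yv)$. So integration over $Y$ recovers $\ell$. The two integrations are thus inverse isomorphisms.

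Let $N'\subset N$ be the subgroup where $B_{31}=0$, and $C'\subset N$ the subgroup where $B$ is upper triangular. By \eqref{comm} we can make two exchanges.
\begin{itemize}
\item With $C=C'$, we exchange $y_2$ for $c_2$.
\item With $C=(Q\cap N)\bar n(F\epsilon^2)$, we exchange $y_1$ for $c_1$.
\end{itemize}
Integration in $c$ is therefore an isomorphism from $\Hom_{N'}(V,\psi_N)$ to $\Hom_{N_2U_Q}(V,\psi_Q)$. Its inverse $\ell\mapsto\ell^\sharp$ is integration in $y_1$ and then in $y_2$. Since $\bar n(c)t(a)=t(a)\bar n(ac)$, the form $\ell$ is $t(F^\times)$-invariant exactly when
\begin{equation}\label{homog}
\ell^\sharp(t(a)v)=|a|^2\ell^\sharp(v).
\end{equation}
In that case $y_3\mapsto\ell^\sharp(n(y_3E_{31})v)$ is invariant under multiplication by units close to $1$. Its integral against $\psi(-y_3)$ therefore stabilizes. This proves the first two claims.

The space $\sigma_{N',\psi_N}$ is a module for the mirabolic group $t(F^\times)\ltimes n(FE_{31})$. Kirillov theory gives an exact sequence
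\[
0\to\cS(F^\times)\to\sigma_{N',\psi_N}\to\sigma'\to0,
\]
where $\sigma'$ is a quotient of the Siegel Jacquet module. Since $\sigma$ is tempered, the exponents of $t(a)$ on $\sigma'$ have modulus $|a|^{x}$ with $x\ge3$. So a form satisfying \eqref{homog} is determined by its restriction to $\cS(F^\times)$, and is unique up to a scalar. The form $v\mapsto\int\lambda^\sigma(t(a)v)|a|^{-2}d^\times a$ satisfies \eqref{homog}, and it corresponds to $\beta$. Finally,
\[
T\beta(v)=\int_F\int_{F^\times}\lambda^\sigma(t(a)v)\,\psi((a-1)y)\,|a|^{-2}\,d^\times a\,dy=\lambda^\sigma(v).\qedhere
\]
\end{proof}

\begin{corollary}\label{adjoint}
For $f\in\cS(H)$, the function $\cP W_f$ lies in $\cS(X)$. For all $V$, $v\in V$ and $\ell\in\Hom_Q(V,\psi_Q)$,
\begin{equation}\label{eqadj}
\int_X\cP W_f\,\overline{\ell_v}\doteq\int_Hf\,\overline{(T\ell)_v}.
\end{equation}
\end{corollary}

\begin{proof}
The $N$-orbit of the base point of $X$ is closed, since $X$ is quasi-affine and $N$ is unipotent. So if $\ell_v\in\cS(X)$, then $T$ is the absolutely convergent integral over $(Q\cap N)\backslash N$. Both sides then unfold to $\int_{(Q\cap N)\backslash H}W_f\overline{\ell_v}$.

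Let $f$ and $v$ be $K$-invariant. By Proposition \ref{fourier}, the right side depends only on the restriction of $\ell_v$ to a compact set determined by $f$ and $K$. Hence $\cP W_f$ has compact support, and the general case follows by truncating $\ell_v$.
\end{proof}

\section{Plancherel formulas}\label{plancherel}

\subsection{Two models of the minimal representation}\label{models}
The representation $\cV$ is unitary. We first need an estimate of the type studied by Loke--Savin \cite{LS}.

\begin{lemma}\label{decay}
The matrix coefficients of $\cV$ are integrable on each root subgroup of $E_7$. Their restrictions to $H$ are tempered.
\end{lemma}

\begin{proof}
The representation $\cV$ is spherical with real parameter $\rho-\omega$, where $\omega$ is the fundamental weight of the branch node. Its coefficients at a dominant cocharacter $a$ are therefore $O(q^{-\omega(a)}(1+\|a\|)^d)$ for some $d$. The value of $\omega$ on the highest coroot is $4$, which gives the first claim.

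The weight $\omega$ is the highest weight of $\Lambda^4\C^{56}$. So $\omega(a)$ is the largest sum of the values of four distinct weights of $\C^{56}$. Under $G_2\times Sp_6$ we have $\C^{56}=\C^7\otimes\C^6\oplus\Lambda^3_0\C^6$. Take two weights that restrict to $e_1$, and the weights $e_1+e_2\pm e_3$. Their sum $4e_1+2e_2$ is at least $\rho_H=3e_1+2e_2+e_3$ on the dominant chamber of $H$.
\end{proof}

Let $U_1$ be the abelian unipotent radical of $E_7$, and $U_2$ the Heisenberg radical, with centre $Z_2$. There are exact sequences \cite{MS,GS1}
\[
0\to\cS(\Omega_1)\to\cV\to\cV_{U_1}\to0,\qquad
0\to\cS(\Omega_2)\to\cV_{Z_2}\to\cV_{U_2}\to0.
\]
Here $\Omega_i$ is the minimal nonzero orbit of characters of $U_i$. The group $U_i$ acts on $\cS(\Omega_i)$ through these characters. The Levi subgroup acts geometrically, up to a character. We recall how these sequences compute two spaces of coinvariants \cite{GRS1,SW,GS1}, because we need the explicit form of the maps.

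Let $\alpha$ be the short and $\alpha'$ the long simple root of $G$. Let $v_1,v_2,v_3$ be weight vectors of weights $2\alpha+\alpha'$, $\alpha+\alpha'$, $\alpha$ in the space $\mathbb O_0$ of trace zero octonions.

\subsubsection*{The first model}
We have $U_1=\mathrm{Sym}^2F^3\oplus(\Lambda^2F^3\otimes\mathbb O_0)$, and the first summand is the Siegel radical of $H$. The set $\Omega_1$ consists of the Hermitian octonion matrices of size $3$ and rank one. Those that restrict to $\psi_N$ on the Siegel radical are the ${}^t(a,b,1)\,(\bar a,\bar b,1)$, where $a,b\in\mathbb O_0$ span a totally isotropic space. The coordinate dual to the $H$-weight $e_1+e_2$ is $c=a\bar b$. The group $m(N_3)$, with $N_3\subset GL_3(F)$ upper unipotent, acts by adding multiples of $c$ to $a$, and of $a$ and $c$ to $b$.

A point with $c=0$ is fixed by a simple root subgroup of $N$, so it does not contribute to $\cV_{N,\psi_N}$. The points with $c\ne0$ form a single $G$-orbit, that of $(c,a,b)=(v_1,v_2,v_3)$ for suitably scaled $v_i$. The stabilizer of this point lies in $N_G$, and its orbits under $N_G$ and $m(N_3)$ coincide. Thus $\cV_{N,\psi_N}$ is a Gelfand--Graev representation of $G$, realized on $N_G\backslash G$. The coset $N_Gg$ corresponds to points with $c=g^{-1}v_1$.

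\subsubsection*{The second model}
Let $J$ be the cubic Jordan algebra of self-adjoint endomorphisms of the symplectic space $F^6$. Then $U_2/Z_2=F\oplus J\oplus J\oplus F$, with $G$-weights $\alpha'+j\alpha$ for $0\le j\le3$. The points of $\Omega_2$ with first coordinate $1$ are the $(1,x,x^\sharp,\det x)$, where $x^\sharp$ and $\det x$ are the adjoint and the norm in $J$. Such a point restricts on $U_2\cap G$ to the character $(1,0,0,0)$ exactly when $x^3=0$. Then $x^\sharp=x^2$, and the root subgroup of $\alpha$ acts by $x\mapsto x\pm ux^2$.

The points with $x^2=0$ therefore do not contribute to $\cV_{N_G,\psi_G}$. The others form the $H$-orbit of $x_0$. For a suitable generic $\psi_G$ we obtain a form $\xi$ on $\cV$, equivariant under $(N_G\times Q,\psi_G\otimes\psi_Q)$. On functions supported away from $x^2=0$ it is
\[
\xi(\varphi)=\int_F\varphi(x_0+ux_0^2)\,\psi(u)\,du.
\]
The map $\varphi\mapsto\xi_\varphi|_H$ is an isomorphism $\cV_{N_G,\psi_G}\simeq\cS(X)$.

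\medskip
Put $\delta=T\xi$. It is a Whittaker form for both $G$ and $H$. From now on $\xi_\varphi$ denotes a function on $H$ and $\delta_\varphi$ a function on $G$. The next lemma joins the two models.

\begin{lemma}\label{join}
The map $\varphi\mapsto\delta_\varphi$ is, up to a nonzero scalar and a left translation by a torus element, the isomorphism $\cV_{N,\psi_N}\simeq\cS(N_G\backslash G,\psi_G)$ of the first model.
\end{lemma}

\begin{proof}
Let $Y_1$ and $Y_2$ be the root subgroups of $E_7$ with $G\times H$-weights $(2\alpha+\alpha',e_1+e_2)$ and $(\alpha+\alpha',e_1+e_2)$. They lie in $U_1\cap U_2$.

In the second model, $\delta$ is integration against a character over the closed orbit $N\cdot x_0$. In particular $\delta\ne0$. On this orbit $x$ and $x^\sharp$ are strictly upper triangular. The groups $Y_1$ and $Y_2$ are the highest weight lines in the two copies of $J$. These lines are also strictly upper triangular, so they are orthogonal to $x$ and $x^\sharp$ for the trace form. Hence $\delta$ is invariant under $Y_1$ and $Y_2$.

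In the first model, $\delta$ is a distribution on $G$, equivariant on both sides under generic characters of $N_G$. An element $y\in Y_i$ acts by multiplication by $\psi(y\langle v_i,g^{-1}v_1\rangle)$, up to scaling $y$. So $\delta$ is supported where $g^{-1}v_1$ is orthogonal to $v_1$ and $v_2$. This set is a closed union of Bruhat cells.

By the usual Gelfand--Kazhdan argument, only the cells of $1$, $w_0$, $w_0s_\alpha$ and $w_0s_{\alpha'}$ can carry such a distribution, where $w_0=-1$. The last three elements send the weight of $v_1$ to the opposite of the weight of $v_1$ or of $v_2$, so they are excluded. Since $G$ is adjoint, exactly one coset of $N_G$ in the remaining cell is compatible with the two characters. So $\delta$ is a multiple of evaluation at a torus element.
\end{proof}

\subsection{Two explicit Plancherel formulas}

\begin{proposition}\label{unitary}
There are constants $C_1,C_2>0$ such that, for all $\varphi\in\cV$,
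\begin{align}
\int_N^{\st}\langle n\varphi,\varphi\rangle\psi_N(n)^{-1}dn&=C_1\int_{N_G\backslash G}|\delta_\varphi|^2,\label{u1}\\
\int_{N_G}^{\st}\langle n\varphi,\varphi\rangle\psi_G(n)^{-1}dn&=C_2\int_X|\xi_\varphi|^2.\label{u2}
\end{align}
\end{proposition}

\begin{proof}
The left sides define invariant Hermitian forms $h_1$ on $\cS(N_G\backslash G,\psi_G)$ and $h_2$ on $\cS(X)$. Each is a positive multiple of the squared norm of the twisted average of $\varphi$ over a large compact subgroup. This average is nonzero when $\varphi$ is nonzero in the coinvariants. So $h_1$ and $h_2$ are positive definite. It suffices to show that sections with disjoint supports are orthogonal. Each form is then given by an invariant distribution on the homogeneous space, hence by a multiple of the invariant measure.

The inner product is $U_1$-invariant, and $U_1$ acts on $\cS(\Omega_1)$ by characters that separate points. Hence $\langle\varphi,\varphi'\rangle=\Delta(\varphi\overline{\varphi'})$ on $\cS(\Omega_1)$, for some distribution $\Delta$. Take two sections with disjoint supports. Lift them to $\varphi,\varphi'\in\cS(\Omega_1)$ so that, on the fibre over $\psi_N$, each is supported above the support of its section.

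Fix a large compact open subgroup $M_0$ of $m(N_3)$. The finitely many functions $(m\varphi)\overline{\varphi'}$, for $m\in M_0$, vanish on the fibre, hence near it. Integration against $\psi_N^{-1}$ over a large lattice in the Siegel radical restricts $\Delta$ to an arbitrarily small neighbourhood of the fibre. So $h_1(\varphi,\varphi')=0$.

For $h_2$, Lemma \ref{decay} shows that $\int_{Z_2}\langle z\varphi,\varphi'\rangle dz$ converges. It defines a $U_2$-invariant form on $\cV_{Z_2}$. On $\cS(\Omega_2)$ this form is again given by a distribution. We repeat the argument, with $(U_2\cap G)/Z_2$ in place of the Siegel radical and the root subgroup of $\alpha$ in place of $m(N_3)$.
\end{proof}

By \eqref{u2}, the matrix coefficients of $\cS(X)$ are restrictions to $H$ of matrix coefficients of $\cV$. By Lemma \ref{decay}, $L^2(X)$ is a tempered representation of $H$.

\subsection{Formal degrees of generic representations}

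\begin{proof}[Proof of Theorem \ref{generic}]
Let $\widehat\cV$ be the Hilbert completion of $\cV$. On vectors of a fixed level, the left sides of \eqref{u1} and \eqref{u2} are $O(\|\varphi\|^2)$. So $\xi$ and $\delta$ extend by continuity to the $G\times H$-smooth vectors of $\widehat\cV$. Both identities persist, and so does $\delta=T\xi$, by Proposition \ref{fourier}.

For $K\subset H$ compact open, $\varphi\mapsto\delta_\varphi$ is a bounded $G$-map from $\widehat\cV^K$ to $L^2(N_G\backslash G,\psi_G)$. The images are jointly dense, and $\pi$ occurs discretely in the target. Hence $\delta$ is nonzero on the orthogonal projection of $\cV$ to the $\pi$-isotypic part of $\widehat\cV$. This projection is the tensor product of $\pi$ with a unitarizable quotient of $\Theta(\pi)$. That quotient is semisimple, so it is $\sigma=\theta(\pi)$ by (GS1).

By uniqueness of Whittaker forms and Proposition \ref{fourier}, on $\pi\otimes\sigma\subset\widehat\cV$ we have
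\[
\xi=c\,\lambda^\pi\otimes\beta,\qquad\delta=c\,\lambda^\pi\otimes\lambda^\sigma
\]
with the same constant $c\ne0$. In particular $\beta$ is equivariant under all of $Q$. By \eqref{u1} and \eqref{schur}, $C_1|c|^2=d(\pi)$. Then \eqref{u2} gives
\begin{equation}\label{normbeta}
\int_X|\beta_v|^2=\frac{C_1}{C_2\,d(\pi)}\,\|v\|^2\qquad(v\in\sigma).
\end{equation}

We now compute this norm by the spectral limit. Choose $f\in\mathcal C(H)$ as in Corollary \ref{corlimit}, with $v_f\ne0$. Such an $f$ exists by Harish-Chandra's description of $\mathcal C(H)$ \cite{Wa}. Since $\beta$ is $GL_2(F)$-invariant, \eqref{iwasawa} gives
\[
Z(1,\lambda^\sigma_v,\widehat\Phi)\doteq\beta(v)\int_{F^2}\widehat\Phi=\beta(v)\Phi(0).
\]
Corollary \ref{corlimit}, applied to the right translates of $f$, thus gives $\cP W_f\doteq\pm\nu(\sigma)\beta_{v_f}$.

The identity \eqref{eqadj} for $\ell=\beta$ extends to $f\in\mathcal C(H)$. To see this, let $f$ be bi-$K$-invariant and let $e_K$ be the idempotent of $K$. Then $\cP W_f$ is the image of $\cP W_{e_K}\in\cS(X)$ under $f^\vee$. As $L^2(X)$ is tempered and contains $\beta_v$, both sides are continuous in $f$. Using $T\beta=\lambda^\sigma$ and \eqref{vf}, we obtain
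\[
\pm\nu(\sigma)\int_X|\beta_{v_f}|^2\doteq\|v_f\|^2.
\]

Comparison with \eqref{normbeta} shows that $d(\pi)=C|\nu(\sigma)|$, with $C$ independent of $\pi$. By Proposition \ref{speclimit}, $|\nu(\sigma)|$ is the right side of \eqref{hii}. Since \eqref{hii} holds for the Steinberg representation, $C=1$.
\end{proof}

\section{Formal degrees in a packet}\label{endoscopy}

The idea of comparing formal degrees through endoscopy is Shahidi's \cite[\S9]{Sh}. The use of positivity and elliptic orthogonality in a twisted trace formula follows the work of Arthur and M\oe glin on classical groups. We will only need the \emph{supports} of the relevant transfers. A count then replaces the character identities.

\subsection{Local preliminaries}

Let $D(G)$ be the span of the elliptic tempered virtual characters, with the elliptic inner product, and $D^{\st}(G)$ its stable subspace. Discrete series characters are orthonormal. We use the same notation for other groups.

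\subsubsection{Endoscopy}
The proper elliptic endoscopic groups of $G$ are $G'=SO_4$ and $G'=PGL_3$. The centre of $\widehat G'$ has order $z=2$ or $z=3$, and neither datum has outer automorphisms. We normalize transfer factors to be $1$ on the split torus. By Arthur \cite{Ar96}, transfer gives an orthogonal decomposition
\begin{equation}\label{decomp}
D(G)=D^{\st}(G)\oplus D^{\st}(SO_4)\oplus D(PGL_3),
\end{equation}
and it multiplies inner products by $z$ on the last two summands.

The space $D^{\st}(G')$ has an orthogonal basis indexed by the discrete parameters $\phi'$. For $SO_4$ it consists of the restrictions of discrete series of $GSO_4=(GL_2\times GL_2)/GL_1$. These restrictions are multiplicity free, of length $|S_{\phi'}|/2$. Let $\Theta_{\phi'}$ be the transfer to $G$ of the stable character of $\phi'$.

Let $\phi$ be discrete and $1\ne s\in S_\phi$. The centralizer of $s$ is one of the groups $\widehat G'$. So the conjugacy class of $(\phi,s)$ amounts to a discrete parameter $\phi'$, and we write $\Theta_{\phi,s}=\Theta_{\phi'}$. By the above,
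\begin{equation}\label{norms}
\langle\Theta_{\phi,s},\Theta_{\phi,s'}\rangle=
\begin{cases}|Z_{S_\phi}(s)|&\text{if $s,s'$ are conjugate in }S_\phi,\\0&\text{otherwise.}\end{cases}
\end{equation}

For a virtual character $\Theta$ of $G$, let $\wh(\Theta)$ be the sum of the coefficients of its generic constituents. Then
\begin{equation}\label{wh}
\wh(\Theta_{\phi'})=1.
\end{equation}
This also holds for non-discrete $\phi'$, with standard characters. Indeed, let $\mathbf W$ be the Weyl group and $D^G$ the Weyl discriminant. By Rodier's theorem (see \cite{Va} for $p=2$) and \cite[\S4.5]{BP20}, $\wh(\Theta)$ is the limit at $1$ of $|\mathbf W|^{-1}|D^G|^{1/2}\Theta$ along the split torus. On $G'$ the same limit is the average multiplicity over Whittaker data, which is $1$ for $\phi'$. On the split torus, transfer of normalized characters is summation over $\mathbf W_{G'}\backslash\mathbf W$. This proves \eqref{wh}.

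\subsubsection{Triality}
Let $L=PGSO_8$, and let $\widetilde L$ be the twisted space defined by triality. Its elliptic endoscopic groups are $G_2$, $SO_4$ and $SL_3$. Let $\Tr$ denote the transfer of stable distributions from $G$ to $\widetilde L$. We use three general facts.
\begin{itemize}
\item[(a)] $D(\widetilde L)$ is the orthogonal sum of the transfers of the stable elliptic spaces of the three groups, and $\Tr$ is a similitude on $D^{\st}(G)$. A cuspidal function on $G$ is a transfer of a cuspidal function on $\widetilde L$ whose other two transfers vanish \cite[I.4 and XI]{MW}.
\item[(b)] At every place, every test function on $G$ is a transfer from $\widetilde L$. This follows from the description of the image of transfer in \cite[I.4.11]{MW}. Indeed, $\widetilde L$ and $G$ have the same Weyl group, and the only elliptic endoscopic group of a proper Levi space of $\widetilde L$ is the corresponding Levi subgroup of $G$.
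\item[(c)] $\Tr$ commutes with Jacquet functors. This is Casselman's formula in the form of \cite[Appendix C]{Xu}; there is a single term because the Weyl groups agree.
\end{itemize}
The two maximal Levi spaces have types $A_1$ and $A_1^3$, and both correspond to $GL_2$. On the first, triality fixes the derived group, and transfer is a pullback. On the second, triality permutes the factors, and transfer is $\rho\mapsto\rho\otimes\rho\otimes\rho$. In both cases transfer is injective on irreducible representations and is given by the inclusion of dual groups.

For discrete $\phi$, let $\widetilde D_\phi$ be the span of the twisted characters of the triality-stable irreducible representations of $L$ whose restriction to $SO_8$ has parameter $1\oplus\phi_7$. We have $\widetilde D_\phi\subset D(\widetilde L)$. In case (A), these representations are square-integrable. In case (B), they lie in representations induced from discrete series of a Levi subgroup of type $A_2$, which is contained in no proper Levi space. The spaces $\widetilde D_\phi$ are mutually orthogonal, since they involve different inducing data.

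We say that $\pi\in\Irr(G)$ is \emph{attached} to $\phi$ if it occurs in a stable distribution $\Lambda=\sum m_{\pi'}\Theta_{\pi'}$, with all $m_{\pi'}\ge0$, such that $\Tr\Lambda\in\widetilde D_\phi$. The sum is only assumed finite at each level.

\begin{lemma}\label{attached}
Such a $\Lambda$ is a finite combination of discrete series characters. A representation is attached to at most one $\phi$.
\end{lemma}

\begin{proof}
The distribution $\Tr\Lambda$ is elliptic and kills the functions whose transfer to $G$ vanishes. By (a) it lies in $\Tr D^{\st}(G)$. By (b), $\Lambda\in D^{\st}(G)$. An elliptic virtual character that involves a non-discrete representation has coefficients that are not all nonnegative. This gives the first claim.

If $\Lambda$ and $\Lambda_1$ belong to different parameters, they are orthogonal by (a). Their coefficients are nonnegative, so their supports are disjoint.
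\end{proof}

\subsubsection{Auxiliary places}\label{aux}
Let $k$ be a totally complex number field with $k_v=F$, and $u$ a place of large residue characteristic. We use tame regular parameters $\phi_u$, in the sense of DeBacker--Reeder \cite{DR}. Their Frobenius acts on the dual torus $\widehat T$ by a rotation $w_u$ of order $2$, $3$ or $6$. The group $S_{\phi_u}=\widehat T^{w_u}$ is respectively $\mu_2^2$, $\mu_3$ or trivial.

For orders $2$ and $3$, let $\{\pi_{u,\rho}\}$ be the DeBacker--Reeder packet. Its members are supercuspidal, and only $\pi_{u,1}$ is generic. The sum of their characters is stable \cite{DR}. By Kaletha \cite{Ka11} and \eqref{wh}, for $s\ne1$ we have
\begin{equation}\label{dr}
\Theta_{\phi_u,s}=\sum_\rho\rho(s)\Theta_{\pi_{u,\rho}}.
\end{equation}
Let $f_{u,\rho}$ be a supercuspidal coefficient with trace $1$ on $\pi_{u,\rho}$ and $0$ on the other irreducible representations. We do not assume that this packet is the Gan--Savin packet.

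For order $6$, $(\phi_u)_7$ is trivial on $SL_2(\C)$ and has irreducible summands of dimensions $6$ and $1$. By (GS1) and (GS2), the unique member $\pi_u^0$ of its Gan--Savin packet is supercuspidal, and so is $\theta(\pi_u^0)$.

\subsection{Global theory}

Let $c$ be a family of Satake classes in $G_2(\C)$, given at almost all places, together with an archimedean infinitesimal character. The $c$-parts of the two stabilized trace formulas \cite[X]{MW} read
\begin{align}
I_c^G(f)&=S_c^G(f)+\tfrac12S_c^{SO_4}(f^{SO_4})+\tfrac13S_c^{PGL_3}(f^{PGL_3}),\label{tfG}\\
I_c^{\widetilde L}(\widetilde f)&=\iota\,S_c^G(\widetilde f^G)+\iota'S_c^{SO_4}(\widetilde f^{SO_4})+\iota''S_c^{SL_3}(\widetilde f^{SL_3}),\label{tfL}
\end{align}
with $\iota>0$. Each endoscopic term is summed over the families that map to $c$.

We say that $c$ has \emph{lift} $\Psi$ if its image in $GL_7(\C)$ is the Satake family of an isobaric sum $\Psi$ of unitary cuspidal representations. A family coming from $PGL_3$ has image $1\boxplus\tau\boxplus\tau^\vee$. A family coming from $SO_4$ has image $(\tau_1\boxtimes\tau_2)\boxplus\Ad\,\tau_2$ \cite{Ra}. We compare these with $\Psi$ by strong multiplicity one.

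\begin{lemma}\label{localglobal}
Let $\dot\pi$ be a cuspidal representation of $G_2(\mathbb A)$ whose family $c$ has a lift $\Psi$. Suppose that $\Psi_v$ has parameter $\phi_7$, with $\phi$ discrete. Suppose also that one of the following holds:
\begin{enumerate}
\item $\dot\pi_u$ is one of the $\pi_{u,\rho}$;
\item $\dot\pi_u$ is supercuspidal, and $\Psi$ has a cuspidal summand of degree at least $6$.
\end{enumerate}
Then $\dot\pi_v$ is attached to $\phi$.
\end{lemma}

\begin{proof}
In the first case take $f_u=\sum_\rho f_{u,\rho}$. Its proper endoscopic transfers vanish. In the second case take a coefficient with trace $1$ on $\dot\pi_u$. Here $c$ does not come from $SO_4$ or $PGL_3$, whose lifts have summands of degree at most $4$. In both cases \eqref{tfG} gives $I_c^G(f)=S_c^G(f)$. Since $f_u$ is supercuspidal, this is a trace on cusp forms.

Outside $u$ and $v$, take a function $g*g^*$ such that $g$ acts nontrivially on $\dot\pi$. The resulting distribution $\Lambda$ in $f_v$ is stable, has nonnegative coefficients, and contains $\dot\pi_v$.

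By (a) and (b), choose $\widetilde f$ outside $v$ so that it transfers to these functions and the last two terms of \eqref{tfL} vanish. Then $\Tr\Lambda$ is a combination of twisted characters of $v$-components of representations occurring in $I_c^{\widetilde L}$. By Arthur's classification, their restrictions to $SO_8$ have the generic global parameter $1\boxplus\Psi$. Their parameter at $v$ is thus $1\oplus\phi_7$, and $\Tr\Lambda\in\widetilde D_\phi$.
\end{proof}

\begin{proposition}\label{endosupport}
Let $\phi$ be discrete and $1\ne s\in S_\phi$. Every constituent of $\Theta_{\phi,s}$ is attached to $\phi$. The coefficients of $\Theta_{\phi,s}$ lie in $\mathbb Z[\mu_3]$.
\end{proposition}

\begin{proof}
Let $\phi'$ be the parameter of $G'$ given by $(\phi,s)$. Take $w_u$ of the same order as $s$, and $1\ne s_u\in S_{\phi_u}$. By the standard globalization of discrete series of $GL_2$ and $GL_3$, there is a cuspidal datum $\dot\phi'$ for $G'$ with component $\phi'$ at $v$ and $(\phi_u,s_u)$ at $u$. We add a condition at a third finite place.

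If $G'=PGL_3$, then $\dot\phi'=\tau$, and we ask that $\tau$ not be self-dual there. Then $c$ does not come from $SO_4$. It comes from $PGL_3$ only through $\tau$ and $\tau^\vee$.

If $G'=SO_4$, then $\dot\phi'=(\tau_1,\tau_2)$, and we ask that $\tau_1$ be supercuspidal and $\tau_2$ Steinberg there. Then $\tau_1\boxtimes\tau_2$ and $\Ad\,\tau_2$ are cuspidal, so $c$ does not come from $PGL_3$. The pair is determined by $c$ up to the twists $(\tau_1\chi,\tau_2\chi^{-1})$ \cite{Ra}. No such twist with $\chi\ne1$ fixes it, so its stable multiplicity is $1$.

For $PGL_3$ take $f_u=\sum_\rho\overline{\rho(s_u)}f_{u,\rho}$. For $SO_4$ take $f_u=f_{u,1}-f_{u,\rho}$, where $\rho(s_u)=-1$. By \eqref{dr} and \eqref{decomp}, the stable orbital integrals of $f_u$ vanish. The value of $\Theta_{\phi_u,s_u}$ on $f_u$ is $3$ or $2$ respectively. In the first case $f_u$ kills the contribution of $\tau^\vee$. So \eqref{tfG} becomes
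\[
I_c^G(f_u\otimes f^u)=\prod_{w\ne u}\Theta_{\dot\phi'_w}(f_w).
\]

The left side is a $\mathbb Z[\mu_3]$-combination of characters of representations $\dot\pi^u$, where $\dot\pi$ satisfies case (1) of Lemma \ref{localglobal}. The factors on the right are nonzero by \eqref{wh}. Linear independence of characters gives the first claim.

It also shows that the tensor product of the $\Theta_{\dot\phi'_w}$, over a large finite set of places $w\ne u$, has coefficients in $\mathbb Z[\mu_3]$. Apply $\wh$ to each factor with $w\ne v$. At a complex place the factor is a principal series character, and again $\wh=1$. This gives the second claim.
\end{proof}

\begin{proposition}\label{compare}
Every supercuspidal $\pi$ is attached to $\phi_\pi$. Every $\pi$ attached to $\phi$ belongs to $\Pi_\phi$.
\end{proposition}

\begin{proof}
We use the automorphic realization $\varphi\mapsto\theta_\varphi$ of the global minimal representation. It exists for $E_7$ \cite{GRS2}, and for the form of $E_6$ that contains $G_2\times PD^\times$ \cite{GS3}.

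Consider the vectors $\varphi_{uv}$ in the product of the local minimal representations at $u$ and $v$ such that $\theta_{\varphi_{uv}\otimes\varphi^{uv}}(1)=0$ for all $\varphi^{uv}$. They form a subspace stable under the rational points. By weak approximation it is stable under the two local groups, so it is zero by irreducibility. We can thus prescribe nonzero vectors $\varphi_u$ and $\varphi_v$, and find a $\theta_\varphi$ with nonzero restriction to the dual pair. Supercuspidal isotypic quotients are direct summands, so we may take $\varphi_u$ and $\varphi_v$ in them.

\emph{Suppose that $\pi$ is supercuspidal and $\Theta(\pi)\ne0$.} Take $\varphi_v$ in the $\pi$-isotypic part and $\varphi_u$ in $\pi_u^0\otimes\theta(\pi_u^0)$. The restriction of $\theta_\varphi$ is cuspidal on both groups. So it has a nonzero projection to some cuspidal $\dot\pi\otimes\dot\sigma$. We have $\dot\pi_v=\pi$, $\dot\pi_u=\pi_u^0$, and $\dot\sigma_w=\theta(\dot\pi_w)$ at all finite places.

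Let $\Psi$ be the Arthur parameter of $\dot\sigma|_{Sp_6}$. Its infinitesimal character at $u$ is bounded and has an irreducible summand of dimension $6$. So $\Psi$ is generic and has a cuspidal summand of degree at least $6$. By (GS1), it is a lift for $\dot\pi$ and has parameter $(\phi_\pi)_7$ at $v$. Case (2) of Lemma \ref{localglobal} shows that $\pi$ is attached to $\phi_\pi$.

\emph{Suppose that $\pi$ is lifted from $PD^\times$.} Take $w_u$ of order $3$. Then $\phi_u$ is the parameter of a supercuspidal representation $\tau_u$ of $PGL_3(k_u)$. By \eqref{dr} and Proposition \ref{endosupport}, applied over $k_u$, the representation $\pi_{u,1}$ is attached to $\phi_u$. It is generic, so the previous case and Lemma \ref{attached} show that it lies in $\Pi_{\phi_u}$. By (GS3) it is a theta lift of $\tau_u$.

Globalize $D$ to a division algebra that is split at $u$. Take $\varphi_v$ in the $\pi$-isotypic part and $\varphi_u$ in $\pi_{u,1}\otimes\tau_u$. We obtain a cuspidal $\dot\pi$ with $\dot\pi_v=\pi$ and $\dot\pi_u=\pi_{u,1}$. It is paired with an automorphic representation of $PD^\times$, whose Jacquet--Langlands transfer $\tau$ is cuspidal because of $\tau_u$. By (GS1), $1\boxplus\tau\boxplus\tau^\vee$ is a lift for $\dot\pi$ and has parameter $(\phi_\pi)_7$ at $v$. Case (1) of Lemma \ref{localglobal} applies.

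This proves the first claim. By Lemma \ref{attached}, it also proves the second for supercuspidal $\pi$.

\emph{Suppose that $\pi$ is not supercuspidal and is attached to $\phi$ through $\Lambda$.} It has a nonzero Jacquet module for some maximal Levi subgroup. The coefficients of $\Lambda$ are nonnegative, so this module is not cancelled in the Jacquet module of $\Lambda$. By (c), its transfer occurs in a Jacquet module of a representation of $L$ with parameter $1\oplus\phi_7$. The correspondence for $SO_8$ respects infinitesimal characters under parabolic induction \cite{Xu}. By (GS2), $(\phi_\pi)_7$ and $\phi_7$ therefore have the same infinitesimal character. Both are tempered, so they are equal, and $\phi_\pi=\phi$.
\end{proof}

\subsection{Formal degrees and stability}

\begin{proof}[Proof of Theorem \ref{packets}]
By Propositions \ref{endosupport} and \ref{compare}, for $1\ne s\in S_\phi$ we can write
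\[
\Theta_{\phi,s}=\sum_{\pi\in\Pi_\phi}c^s_\pi\Theta_\pi,\qquad c^s_\pi\in\mathbb Z[\mu_3].
\]
By \eqref{wh}, $c^s_{\pi_0}=1$.

Let $f_\pi$ be a pseudo-coefficient of $\pi$, so that $f_\pi(1)=d(\pi)$. By \eqref{decomp}, the stable orbital integrals of $\sum_\pi\overline{c^s_\pi}f_\pi$ vanish. Evaluation at $1$ is a stable distribution. Hence the vector $a=(a_\pi)$ is orthogonal to every $c^s$.

By \eqref{norms}, the vector $a$ and the vectors $c^s$, for $s$ running over the nontrivial conjugacy classes, are $|\Irr(S_\phi)|$ nonzero orthogonal vectors in $\C^{\Pi_\phi}$. By (GS3) they form a basis, and $|\Pi_\phi|=|\Irr(S_\phi)|$. Expanding the coordinate vector of $\pi_0$ in this basis gives
\[
\frac{a_\pi}{\|a\|^2}+\frac1{|S_\phi|}\sum_{1\ne s\in S_\phi}c^s_\pi=
\begin{cases}1&\text{if }\pi=\pi_0,\\0&\text{otherwise.}\end{cases}
\]
For $\pi=\pi_0$ this says that $\sum_\pi a_\pi^2=|S_\phi|$. For $\pi\ne\pi_0$ it then says that $a_\pi=-\sum_{s\ne1}c_\pi^s$. So $a_\pi$ is a positive real element of $\mathbb Z[\mu_3]$, that is, a positive integer.

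If $S_\phi$ is abelian, we have $|S_\phi|$ positive integers whose squares sum to $|S_\phi|$. They all equal $1$. If $S_\phi=\mathfrak S_3$, we have three positive integers whose squares sum to $6$. They are $1,1,2$. This proves the first assertion.

A stable combination of the $\Theta_\pi$ is orthogonal to all the $c^s$, so it is a multiple of $\sum a_\pi\Theta_\pi$. It remains to find a nonzero one. If $S_\phi\ne1$, or if $\pi_0$ is supercuspidal, some representation is attached to $\phi$. The corresponding $\Lambda$ is stable, and it is supported in $\Pi_\phi$ by Proposition \ref{compare}.

Otherwise $S_\phi=1$ and $\pi_0$ is not supercuspidal. By (GS2), $\pi_0$ is the only tempered representation with its cuspidal support. Suppose that it occurs in some $\Theta_{\phi'}$, with $\phi'$ discrete for $G'$. Then this cuspidal support occurs in a Jacquet module of $\Theta_{\phi'}$. Endoscopic transfer is compatible with Jacquet functors \cite{Hi}, and the proper Levi subgroups of $G$ are tori and copies of $GL_2$. So $\phi'$ and $\phi$ have the same infinitesimal character in $G_2(\C)$. Both are tempered, so $\phi$ factors through $\widehat G'$. This contradicts $S_\phi=1$. By \eqref{decomp}, $\Theta_{\pi_0}$ is stable.
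\end{proof}

\end{document}
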